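\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\p}{\partial}

\begin{document}

\title{A direct proof that quasim\"obius maps\\ preserve uniform domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract.}
Xie proved that, in proper metric spaces, a locally quasiconvex quasim\"obius image of a uniform domain is uniform. We give a short proof that uses only the definitions, the Arzel\`a--Ascoli theorem and a geometric series.}

\medskip
\noindent
{\small {\bf Mathematics Subject Classification (2020).} 30C65, 30L10.}

\section{Introduction}\label{s1}

The purpose of this paper is to give an elementary proof of the quasim\"obius invariance of uniform domains in metric spaces.

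A \emph{domain} in a metric space $X$ is a connected open set $\Omega\subset X$. All our domains have nonempty boundary, and we write $d(x)$ for the distance from $x\in\Omega$ to $\p\Omega$. Given $0<\lambda\le1$ and $c\ge1$, we call $\Omega$ \emph{$(\lambda,c)$-quasiconvex} if, for each $x\in\Omega$, any two points of $B(x,\lambda d(x))$ are joined in $\Omega$ by a path of length at most $c$ times their distance. The space $X$ is \emph{proper} if its closed bounded subsets are compact. The remaining definitions are in Section~\ref{s2}. We prove the main theorem of Xie \cite{X}:

\begin{theorem}\label{main}
Let $\Omega_1$ and $\Omega_2$ be domains with nonempty boundary in proper metric spaces, and let $f:\Omega_1\to\Omega_2$ be an $\eta$-quasim\"obius homeomorphism. If $\Omega_1$ is $c_1$-uniform and $\Omega_2$ is $(\lambda,c_2)$-quasiconvex, then $\Omega_2$ is $c$-uniform for some $c$.
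\end{theorem}

Xie observed that $c$ cannot in general be bounded in terms of $\eta,c_1,c_2,\lambda$. Our proof gives the following bounds, of which (1) and (3) also appear in \cite{X}.

\begin{theorem}\label{quant}
In Theorem~\ref{main}, the constant $c$ can be chosen to depend only on
\begin{enumerate}
\item[(1)] $\eta,c_1,c_2,\lambda$, if $\Omega_2$ is unbounded;
\item[(2)] $\eta,c_1,c_2,\lambda$ and $\diam\Omega_2/\diam\p\Omega_2$, if $\Omega_2$ is bounded and has at least two boundary points;
\item[(3)] $\eta,\theta,c_1,c_2,\lambda$, if $f$ is also $\theta$-quasisymmetric.
\end{enumerate}
\end{theorem}

In Section~\ref{s5} we show that the ratio of diameters in (2) cannot be dropped, even when $\Omega_2$ is quasiconvex in the global sense. A further bound, for annular convex ambient spaces, is proved in \cite{HSX,X}; we do not treat it here.

For Euclidean domains the invariance goes back to Gehring and Martio \cite{GM}, and for Banach spaces to V\"ais\"al\"a; see \cite{V2}. The proof in \cite{X} first reduces to quasisymmetric maps. It does so by the sphericalization of Bonk and Kleiner \cite{BK} and the theorem of Buckley, Herron and Xie \cite{BHX} that uniformity is invariant under this construction. It then uses the characterization of uniformity by the quasihyperbolic metric \cite{GO,V2}, together with boundary extension and power-type estimates for quasisymmetric maps. The proof in \cite{HSX}, for annular convex spaces, uses Gromov hyperbolicity. None of these tools is needed below.

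The closest precedent for our approach is Martio's description of Euclidean uniform domains by cross ratios \cite{M}; see also \cite{V1}. Zhou and Rasila \cite{ZR} used it to show that the diameter version of uniformity is quasim\"obius invariant in Banach spaces. Inequality \eqref{martio} below is a form of Martio's condition, and Lemma~\ref{cigar} adapts this line of argument. Such estimates do not control length. The passage from diameter to length is made in \cite{M} with constants depending on the dimension, in \cite{ZR} through the quasihyperbolic metric, and by Li, Sheng and Wang \cite{LSW} through a chain of balls in a doubling space.

We also use a chain, but we control its length through the map. Take a shortest uniform curve from $x$ to $y$, and mark the points that divide its length in the ratios $q^n$, $n\in\mathbb Z$, where $q>1$ is close to $1$. Cross ratios with $x$ and $y$ show that consecutive image points are close enough to be joined by local quasiconvexity. They also show that the joining paths shrink geometrically towards both ends. The union of these paths is the required uniform curve.

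\section{Preliminaries}\label{s2}

Distances in every space are written $|x-y|$, the length of a path $\gamma$ is $\ell(\gamma)$, and $a\wedge b=\min\{a,b\}$. A path $\gamma:[0,L]\to\Omega$ from $x$ to $y$, parametrized by arc length, is a \emph{$c$-uniform curve} if
\[
L\le c\,|x-y|\qquad\text{and}\qquad s\wedge(L-s)\le c\,d(\gamma(s))\quad\text{for }0\le s\le L.
\]
We call the second inequality the \emph{cone condition}. The domain $\Omega$ is \emph{$c$-uniform}, where $c\ge1$, if any two of its points are joined by a $c$-uniform curve.

Let $\eta$ and $\theta$ be homeomorphisms of $[0,\infty)$. For a homeomorphism $f:\Omega_1\to\Omega_2$ we write $x'=f(x)$. The map is \emph{$\eta$-quasim\"obius} if
\begin{equation}\label{qm}
\frac{|x'-z'|\,|y'-w'|}{|x'-w'|\,|y'-z'|}\le
\eta\left(\frac{|x-z|\,|y-w|}{|x-w|\,|y-z|}\right)
\end{equation}
for all distinct $x,y,z,w\in\Omega_1$. A domain with nonempty boundary has no isolated points, so by continuity \eqref{qm} holds whenever the denominators are nonzero. The map is \emph{$\theta$-quasisymmetric} if $|z'-x'|/|y'-x'|\le\theta(|z-x|/|y-x|)$ whenever $y\ne x$.

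\section{Shortest uniform curves}\label{s3}

In this section we choose a uniform curve that does not return too close to its endpoints.

\begin{lemma}\label{short}
Let $\Omega$ be a $c$-uniform domain in a proper metric space, and put $A=4c^3$. Any two distinct points $x,y\in\Omega$ are joined by a $c$-uniform curve $\gamma:[0,L]\to\Omega$, parametrized by arc length, such that
\[
|\gamma(s)-x|\ge s/A\quad\text{and}\quad|\gamma(s)-y|\ge(L-s)/A\qquad\text{for }0\le s\le L.
\]
\end{lemma}

\begin{proof}
Let $L$ be the infimum of the lengths of $c$-uniform curves from $x$ to $y$. Parametrize a minimizing sequence on $[0,L]$ with constant speed. By the Arzel\`a--Ascoli theorem, a subsequence converges to a $1$-Lipschitz path $\gamma$ in $\overline\Omega$ with $s\wedge(L-s)\le c\,d(\gamma(s))$. This path avoids $\p\Omega$ and is $c$-uniform. Hence it has length $L$ and is parametrized by arc length.

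Suppose that $z=\gamma(s)$ satisfies $|z-x|<s/A$. Since $s\le c|x-y|$, we have $|z-x|\le|x-y|/2$, and so
\[
L-s\ge|z-y|\ge|x-y|/2\ge s/(2c).
\]
The cone condition gives $d(z)\ge s/(2c^2)$. Join $x$ to $z$ by a $c$-uniform curve $\alpha$. Then $\ell(\alpha)<s/(4c^2)\le d(z)/2$, so $d(w)\ge\ell(\alpha)$ for all $w\in\alpha$.

Replace $\gamma|_{[0,s]}$ by $\alpha$. The new path is shorter than $\gamma$. It satisfies the cone condition on $\alpha$ by the last inequality, and on the remaining part because lengths measured from $x$ have decreased. This contradicts the choice of $L$. The estimate at $y$ is symmetric.
\end{proof}

\section{Proof of the main results}\label{s4}

Throughout this section $f$ is as in Theorem~\ref{main}, and $H=1+\eta(3c_1^2)$. We first locate the image of a uniform curve.

\begin{lemma}\label{cigar}
There is a constant $T$ with the following property. If $x\ne y$ and $z$ lies on a $c_1$-uniform curve from $x$ to $y$ in $\Omega_1$, then
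\begin{align}
|z'-x'|\wedge|z'-y'|&\le 2H\,d(z'),\label{cone}\\
\max\{|z'-x'|,|z'-y'|\}&\le T\,|x'-y'|.\label{turn}
\end{align}
\end{lemma}

\begin{proof}
The set $W=\{a\in\Omega_1:|a-z|\le d(z)/2\}$ is compact, being the intersection of $\overline\Omega_1$ with a closed ball. Of the numbers $|z-x|$ and $|z-y|$, the smaller is at most $c_1d(z)$ and the larger is at most $c_1|x-y|$. Hence, for $a\in\Omega_1\setminus W$,
\[
\frac{|a-x|\,|z-y|}{|a-z|\,|x-y|}\le\frac{|z-y|}{|x-y|}+\frac{|z-x|\,|z-y|}{|a-z|\,|x-y|}\le c_1+2c_1^2\le3c_1^2 .
\]
By \eqref{qm},
\begin{equation}\label{martio}
|a'-x'|\,|z'-y'|\le H\,|a'-z'|\,|x'-y'|\qquad\text{for all }a'\in\Omega_2\setminus f(W),
\end{equation}
and the same holds with $x$ and $y$ interchanged. Since $f(W)$ is a compact subset of $\Omega_2$, we may let $a'$ tend to any point of $\p\Omega_2$, or to infinity if $\Omega_2$ is unbounded.

Adding the two versions of \eqref{martio} and using $|a'-x'|+|a'-y'|\ge|x'-y'|$, we get $|z'-x'|\wedge|z'-y'|\le2H|a'-z'|$. Letting $a'$ tend to a boundary point nearest to $z'$ proves \eqref{cone}.

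For \eqref{turn} it suffices, by symmetry, to bound $|z'-y'|$. If $\Omega_2$ is unbounded, let $a'\to\infty$ in \eqref{martio} to obtain $T=H$. If $\Omega_2$ is bounded, fix once and for all $p_1,p_2,p_3\in\Omega_1$ with $d(p_1)>3d(p_2)>9d(p_3)$, and put $\delta=\min_{i\ne j}|p_i'-p_j'|$. On $W$ the function $d$ varies by a factor of at most $3$, so two of these points lie outside $W$. One of the two, call it $a$, has $|a'-x'|\ge\delta/2$. Now \eqref{martio} gives \eqref{turn} with $T=2H\diam\Omega_2/\delta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $x,y\in\Omega_1$ be distinct and put $D=|x'-y'|$. Let $\gamma:[0,L]\to\Omega_1$ be the curve of Lemma~\ref{short}, with $A=4c_1^3$. Independently of $x$ and $y$, choose $q>1$ and then a positive integer $N$ such that
\[
T\,\eta\big(A^2(q-1)\big)\le\varepsilon:=\frac{\lambda}{4Hc_2}
\qquad\text{and}\qquad\eta(A^2q^{-N})\le\frac12 .
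\]
For $n\in\mathbb Z$ define $s_n,t_n>0$ by $s_n+t_n=L$ and $s_n/t_n=q^n$. Set
\[
z_n=\gamma(s_n),\qquad m_n=|z_n'-x'|\wedge|z_n'-y'|.
\]
Lemma~\ref{short} gives
\begin{equation}\label{ends}
s_n/A\le|z_n-x|\le s_n,\qquad t_n/A\le|z_n-y|\le t_n .
\end{equation}

\smallskip\noindent
{\bf Step 1: joining consecutive points.}
We have
\[
|z_n-z_{n+1}|\,|x-y|\le(s_{n+1}-s_n)L=s_{n+1}t_n-s_nt_{n+1},
\]
and $s_{n+1}t_n=q\,s_nt_{n+1}$. By \eqref{ends}, the cross ratios
\[
\frac{|z_n-z_{n+1}|\,|x-y|}{|z_n-x|\,|z_{n+1}-y|}
\qquad\text{and}\qquad
\frac{|z_n-z_{n+1}|\,|x-y|}{|z_n-y|\,|z_{n+1}-x|}
\]
are therefore at most $A^2(q-1)$. Apply \eqref{qm} to both, and use \eqref{turn} at $z_{n+1}$ and then \eqref{cone} at $z_n$. This yields
\[
|z_n'-z_{n+1}'|\le\varepsilon m_n\le\frac{\lambda}{2c_2}\,d(z_n').
\]
Since $\Omega_2$ is $(\lambda,c_2)$-quasiconvex, it contains a path $\beta_n$ from $z_n'$ to $z_{n+1}'$ of length at most $c_2\varepsilon m_n\le m_n/(4H)\le d(z_n')/2$. Every point $w$ of this path has $d(w)\ge d(z_n')/2$. Thus
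\begin{equation}\label{piece}
\ell(\beta_n)\le\frac{m_n}{4H}\le d(w)\qquad\text{for all }w\in\beta_n .
\end{equation}

\smallskip\noindent
{\bf Step 2: summing the lengths.}
Put $\rho_n=|z_n'-x'|/|z_n'-y'|$. The quotient $\rho_i/\rho_j$ is a cross ratio, so \eqref{qm} and \eqref{ends} give
\[
\rho_i/\rho_j\le\eta(A^2q^{i-j})\qquad\text{for all }i,j\in\mathbb Z.
\]
In particular $\rho_{i-N}\le\rho_i/2$ for all $i$, and $\rho_i\le\eta(A^2)\rho_j$ for $i\le j$. Summing in blocks of $N$ terms, with $S=2N\eta(A^2)$, we obtain
\[
\sum_{i\le n}\rho_i\le S\rho_n,\qquad\sum_{i\ge n}\rho_i^{-1}\le S\rho_n^{-1}.
\]
The larger of $|z_i'-x'|$ and $|z_i'-y'|$ lies between $D/2$ and $TD$, by the triangle inequality and \eqref{turn}. Hence
\[
\tfrac12D\,(\rho_i\wedge\rho_i^{-1})\le m_i\le TD\,(\rho_i\wedge\rho_i^{-1}).
\]
It follows that
\begin{equation}\label{tails}
\begin{aligned}
\sum_{i\le n}m_i&\le TSD\rho_n\le2TS\,m_n&&\text{if }\rho_n\le1,\\
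\sum_{i\ge n}m_i&\le TSD\rho_n^{-1}\le2TS\,m_n&&\text{if }\rho_n\ge1.
\end{aligned}
\end{equation}
As $n\to-\infty$ we have $z_n'\to x'$, and as $n\to+\infty$ we have $z_n'\to y'$. So $\rho_k\le1\le\rho_{k+1}$ for some $k$. The first inequalities in \eqref{tails}, applied at $k$ and $k+1$, give $\sum_{i\in\mathbb Z}m_i\le2TSD$.

By \eqref{piece}, the paths $\beta_n$, taken in order and completed by $x'$ and $y'$, form a path $\beta$ in $\Omega_2$ of length at most $2TS\,|x'-y'|$. Let $w\in\beta_n$. By \eqref{piece} and \eqref{tails}, the part of $\beta$ before $w$ (if $\rho_n\le1$) or after $w$ (if $\rho_n\ge1$) has length at most $2TS\,d(w)$. Thus $\beta$ is a $2TS$-uniform curve from $x'$ to $y'$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{quant}]
The constant $c=2TS$ depends only on $\eta,c_1,c_2,\lambda$ and the constant $T$ in \eqref{turn}. In case (1) we found $T=H$. In case (2), let $a'$ in \eqref{martio} tend to a boundary point at distance at least $\frac12\diam\p\Omega_2$ from $x'$; this gives $T=2H\diam\Omega_2/\diam\p\Omega_2$. In case (3), inequality \eqref{turn} holds with $T=\theta(c_1)$, because $|z-x|$ and $|z-y|$ are at most $c_1|x-y|$.
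\end{proof}

\section{An example}\label{s5}

Call a domain \emph{$c$-quasiconvex} if any two of its points $u,v$ are joined in it by a path of length at most $c|u-v|$. In Section~5 of the arXiv version of \cite{X}, Xie asks whether Theorem~\ref{main} is quantitative when $\Omega_2$ is bounded and $c_2$-quasiconvex. He also asks this in the special case where $\Omega_2$ has at least two boundary points and $\Omega_1$ is its inversion at one of them. The following variant of his circular arc example shows that both answers are negative. It plays no part in the proofs above.

Let $C(a,b)\subset\mathbb C$ be the circle having the real segment $[a,b]$ as a diameter. For $R\ge4$ put
\[
\Omega_1=C(1/R,1)\cup(1/2,\infty),\qquad\Omega_2=C(1,R)\cup(0,2).
\]
We regard each set as a domain in its closure, with the Euclidean metric. Then $\p\Omega_1=\{1/2\}$ and $\p\Omega_2=\{0,2\}$. The map $z\mapsto1/z$ interchanges the two domains and preserves cross ratios.

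Both domains are $7$-quasiconvex. Join two points of the interval by a segment, and two points of the circle by a shorter arc. Join a point $u$ of the interval to a point $v$ of the circle by the segment to $1$ followed by a shorter arc. A point of the circle nearest to $u$ is one of its two real points, which gives $|u-1|\le2|u-v|$ and hence $|v-1|\le3|u-v|$. So this last path has length at most $(2+3\pi/2)|u-v|\le7|u-v|$.

In $\Omega_1$ these paths are $7$-uniform. Indeed, their circular parts have length at most $\pi/2$, and $d\ge1/4$ on the circle. From a point $w$ on the straight part, the portion of the path that starts leftwards has length at most $d(w)$, unless it continues onto the circle. In that case $d(w)\ge1/2$ and the length is at most $d(w)+\pi/2\le7d(w)$.

Now suppose that $\Omega_2$ is $c$-uniform. Choose $x\in C(1,R)$ with $|x-1|=\sqrt R$, so that $|x-\bar x|\le2\sqrt R$. A $c$-uniform curve from $x$ to $\bar x$ passes through $1$ or through $R$. In the first case the cone condition gives $c\ge\sqrt R$, since $d(1)=1$. In the second case the curve has length at least $2(R-1-\sqrt R)$, so $c\ge\sqrt R-2$. Hence $c\to\infty$ as $R\to\infty$, although $\eta(t)=t$ and $c_1=c_2=7$ for every $R$.

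\end{document}
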